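\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\vf}{\varphi}

\title{A short proof that distant precolored vertices extend to a
$5$-list-coloring of a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle answered a question of Albertson by
showing that a planar graph with lists of size five stays colorable when vertices
at pairwise distance at least $20780$ are precolored. We give a short proof,
which works for distance $7000$. The only coloring results that it takes from the
literature are Thomassen's $5$-choosability theorem and its variant with two lists
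of size two, due to Postle and Thomas.
\end{abstract}

\section{List colorings with precolored vertices}

Graphs in this paper are finite and simple. Given a \emph{list} $L(v)$ of colors
for each vertex $v$ of a graph, an \emph{$L$-coloring} is a proper coloring in which
each vertex takes a color from its list. A vertex with a list of size one is
\emph{precolored}. In planar graphs, lists of size five always suffice, by a theorem of
Thomassen~\cite{Tho94}, while lists of size four do not, by an example of
Voigt~\cite{Voigt}. Albertson~\cite{Alb} showed that ordinary $5$-colorings of planar
graphs can be prescribed on distant vertices, and raised the same question for lists.

\begin{problem}\label{prob}
Is there a number $d$ such that every planar graph is colorable from lists of sizes
one and five, provided that its precolored vertices are pairwise at distance at least~$d$?
\end{problem}

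Tuza and Voigt~\cite{TV} showed that $d=4$ is not enough. Axenovich, Hutchinson and
Lastrina~\cite{AHL} settled several cases in which no short cycle separates the
precolored vertices. Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{DLMP} solved the
problem with $d=20780$. Their proof develops bounds for graphs with a long precolored
path and then classifies the obstructions with one precolored interior vertex.
A second proof, by Postle and Thomas~\cite{Pos,PThyp}, is part of their theory of
hyperbolic families. It rests on a linear bound for critical graphs in a
disk~\cite{PTlin} and on a theorem about two precolored cycles that takes a series of
papers to prove. We give a direct argument that assumes none of these results.

\begin{theorem}\label{thm-main}
Let $G$ be a planar graph and let $L$ give each vertex a list of size one or five.
If every two precolored vertices are at distance at least\/ $7000$, then $G$ has an
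$L$-coloring.
\end{theorem}

A vertex of a plane graph is \emph{outer} if it is incident with the outer face, and
\emph{interior} otherwise. We use two known theorems.

\begin{theorem}[Thomassen~\cite{Tho94}]\label{thm-thom}
Let $P$ be a vertex or an edge incident with the outer face of a plane graph $G$.
Suppose that the interior vertices have lists of size at least five, and the outer
vertices not in $P$ have lists of size at least three. Then every $L$-coloring of $P$
extends to $G$.
\end{theorem}

In particular, Theorem~\ref{thm-main} holds if at most one vertex is precolored.
Also, every coloring of a triangle extends to its interior if the lists there have
size five: precolor two vertices of the triangle and give the third one the list of
the three prescribed colors.

\begin{theorem}[Postle and Thomas~\cite{PTtwo}]\label{thm-two}
Suppose that two outer vertices of a plane graph $G$ have lists of size at least two,
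the other outer vertices have lists of size at least three, and the interior vertices
have lists of size at least five. Then $G$ is $L$-colorable.
\end{theorem}

Both theorems are usually stated for graphs bounded by a cycle; the general case
follows by adding edges. The proof of Theorem~\ref{thm-two} takes a few pages, given
Thomassen's results on precolored paths of length two~\cite{Tho07}, which are used
in~\cite{DLMP} as well. Let the \emph{shortage} of a vertex $v$ be $\max(0,3-|L(v)|)$.
Together, the two theorems give the following.

\begin{observation}\label{obs-short}
If the interior vertices of a plane graph have lists of size five and the shortages of
its outer vertices sum to at most two, then the graph is $L$-colorable.
\end{observation}

As in~\cite{DLMP}, we reduce the problem to a statement about a single precolored
vertex. In our version, nothing is precolored on the outer face.

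\begin{lemma}\label{lemma-one}
Let $G$ be a plane graph with a precolored vertex $x$. Suppose that every other vertex
either has a list of size five, or is an outer vertex at distance at least\/ $14$ from
$x$ with a list of size three or four. Then $G$ is $L$-colorable.
\end{lemma}

In Section~\ref{sec-crit}, we derive from Lemma~\ref{lemma-one} a linear bound on the
size of critical graphs. The bound tolerates one precolored vertex in an arbitrary
position, and this is why no theorem about two precolored cycles is needed.
In Section~\ref{sec-many}, a packing argument handles any number of precolored vertices.
Lemma~\ref{lemma-one} is proved in Sections~\ref{sec-path} and~\ref{sec-tri},
which do not depend on Sections~\ref{sec-crit} and~\ref{sec-many}.

Several ideas come from earlier work. The weight in Section~\ref{sec-crit} is a
simplified form of the one in~\cite{PTlin}, which is also the source of the idea of
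repeatedly coloring vertices with two available colors. We handle the weight by the
potential method of Kostochka and Yancey~\cite{KY}. Joining the precolored vertices by
a tree and using the exponential growth of balls are ideas of~\cite{Pos,PThyp}.
Coloring a connected subgraph so that its neighbors keep three colors goes back to
Thomassen~\cite{Tho97}, and Lemma~\ref{lemma-path} adapts the shortest path arguments
of~\cite{AHL}. The replacement of the interior of a triangle by one precolored vertex,
and the exceptional configuration of Lemma~\ref{lemma-tri}, appear in~\cite{DLMP}.

\section{The size of critical graphs}\label{sec-crit}

A \emph{patch} is a plane graph $G$ with lists $L$ and at most one distinguished vertex
$x$, subject to the following condition. Put $\lambda(v)=5-|L(v)|$ for $v\ne x$ and
$\lambda(x)=1-|L(x)|$, and call $v$ \emph{poor} if $\lambda(v)>0$. We require that
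$\lambda$ is nonnegative and that all poor vertices are outer. A set $H\subseteq V(G)$
is \emph{anchored} if it is nonempty and each component of $G[H]$ contains a poor vertex.

\begin{definition}[Weight of a set]
For a set $H$ of vertices of a patch, let $H^-$ consist of its poor vertices, and let
\begin{align*}
\sigma(H)&=|E(G[H])|+\sum_{v\in H}(\lambda(v)-3),\\
\omega(H)&=52\,\sigma(H)-|H|-3|H^-|+1800\,|H\cap\{x\}|.
\end{align*}
\end{definition}

Note that $\lambda(v)-3=2-|L(v)|$ for $v\ne x$, and that $\omega(H)\ge 52\sigma(H)-4|H|$.

\begin{lemma}\label{lemma-weight}
Every patch that is not $L$-colorable has an anchored set $H$ with $\omega(H)\ge100$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Its proper induced subgraphs are
$L$-colorable, and so $\deg(v)\ge|L(v)|$ for every vertex $v$.

A \emph{reduction} consists of an anchored set $R$ and lists $L'(v)\subseteq L(v)$ for
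$G-R$, such that every $L'$-coloring of $G-R$ extends to an $L$-coloring of $G$ and
$$s(v):=|N(v)\cap R|-|L(v)\setminus L'(v)|\ge0\qquad\text{for all }v\notin R.$$
Each anchored set $R\ne V(G)$ has a reduction: color $G[R]$ and remove the colors used
from the lists of the neighbors. In any reduction, $G-R$ is a patch that is not
$L'$-colorable. By minimality, one of its components contains a set $H$ that is anchored
and has weight $\omega'(H)\ge100$ with respect to $L'$. The set $R\cup H$ is anchored in
$G$, and
\begin{equation}\label{eq-add}
100>\omega(R\cup H)=\omega(R)+\omega'(H)+52s+3\nu,
\end{equation}
where $s=\sum_{v\in H}s(v)$ and $\nu$ counts the vertices of $H$ that are poor for $L'$
but not for $L$. It follows that every anchored proper subset of $V(G)$ has negative
weight. If $\omega(R)\ge-100$, then $\omega(R\cup H)\ge0$, and hence $R\cup H=V(G)$.
Thus (\ref{eq-add}) gives the following.

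\begin{claim}\label{cl-red}
In a reduction with $\omega(R)\ge-100$, the graph $G-R$ is connected and
$\omega(R)+52s+3\nu<0$, where $s$ and $\nu$ are counted over all of $G-R$.
\end{claim}

A shortest path from $x$ to the set of poor vertices is anchored. If it has $m$ vertices,
then its weight is at least $1797-105m$, which exceeds $100$ for $m\le16$. Therefore:

\begin{claim}\label{cl-far}
If $x$ exists, then its distance from every poor vertex is at least\/ $16$.
\end{claim}

A \emph{cascade} is a nonempty sequence of at most $13$ distinct vertices other than $x$,
in which each vertex $v$ has at least $|L(v)|-2$ earlier neighbors.

\begin{claim}\label{cl-casc}
Each vertex $v$ of a cascade has exactly $|L(v)|-2$ earlier neighbors. If it also has a
later neighbor, then $\deg(v)>|L(v)|$.
\end{claim}

\begin{proof}
The vertex set $R$ of a cascade is anchored, and $\sigma(R)$ is the sum of the amounts
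by which the numbers of earlier neighbors exceed $|L(v)|-2$. If $R=V(G)$, then the last
vertex contributes at least two to this sum, and the preceding one, if any, at least one.
This gives $\omega(R)\ge100$, a contradiction. Hence $R\ne V(G)$ and
$0>\omega(R)\ge52\sigma(R)-52$, so $\sigma(R)=0$.

Suppose that $v$ has a later neighbor and $\deg(v)=|L(v)|$. We can assume that the
cascade ends with the first such neighbor $u$. Color $R\setminus\{u,v\}$ greedily, in
order. Two colors remain available at $v$ and three at $u$, so we can color $u$ and
still keep two colors for $v$. As $v$ has exactly one neighbor outside $R$, it can be
colored after all other vertices. This is a reduction with $s\ge1$ and
$\omega(R)\ge-52$, contrary to Claim~\ref{cl-red}.
\end{proof}

In particular, all lists except that of $x$ have size at least two. Let $W_1$ be the set
of vertices with lists of size two. Let $W_2$ be the set of vertices
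$v\notin W_1\cup\{x\}$ with at least $|L(v)|-2$ neighbors in $W_1$. By
Claim~\ref{cl-casc}, each $v\in W_2$ has exactly $|L(v)|-2$ such neighbors, and both
$W_1$ and $W_2$ are independent. So we can color $W_1$ and then $W_2$. Delete these
vertices and remove their colors from the lists of their neighbors. By
Claim~\ref{cl-far}, the poor vertices of the resulting patch are at distance at least
$14$ from $x$. This patch is not colorable. Hence, by Lemma~\ref{lemma-one} (or by
Theorem~\ref{thm-thom} if there is no $x$), some vertex $u\ne x$ has at most two colors
left.

Choose $|L(u)|-2$ neighbors of $u$ in $W_1\cup W_2$. As $u\notin W_1\cup W_2$, one of
them, say $y$, is in $W_2$. The chosen vertices, their neighbors in $W_1$, and $u$ are
at most $3+9+1$ vertices, and can be ordered into a cascade. Let $w_1,\ldots,w_j$ be the
neighbors of $y$ in $W_1$, where $j=|L(y)|-2\in\{1,2,3\}$. By Claim~\ref{cl-casc}, each
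$w_i$ has degree at least three, and $y$ has at least three neighbors outside $W_1$.

\begin{claim}\label{cl-poor}
Among the neighbors of $y$ outside $W_1$, at most one is poor if $j=1$, and none is
poor if $j\ge2$.
\end{claim}

\begin{proof}
Let $G_0=G-w_3$ if $j=3$, and $G_0=G$ otherwise. Then $y$ is an outer vertex of $G_0$.
If the claim fails, $y$ has three poor neighbors in $G_0$, which are outer as well.
By planarity, we can name them $t_1,t,t_2$ so that $\{y,t\}$ separates $t_1$ from $t_2$
in $G_0$. Let $R=\{w_1,\ldots,w_j,y,t\}$. Then $\sigma(R)\ge-1$ and $\omega(R)\ge-72$.
Each of $t_1,t_2$ either lies outside $R$, or is some $w_i$ and so has a neighbor outside
$R$. Thus $G-R$ is disconnected, contrary to Claim~\ref{cl-red}.
\end{proof}

Finally, let $R=\{w_2,\ldots,w_j,y\}$. This set is anchored and $\sigma(R)=-1$. Color
$w_2,\ldots,w_j$. Three colors remain for $y$, and we use one that is not in $L(w_1)$.
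Remove the colors used from the lists of the neighbors, and remove an arbitrary color
from each neighbor of $y$ that still has five. This is a reduction with $s(w_1)=1$.
For $j=1,2,3$, we have $\omega(R)=-56,-60,-61$, and Claim~\ref{cl-poor} gives
$\nu\ge2,3,3$, respectively. In each case $\omega(R)+52s+3\nu\ge0$, contrary to
Claim~\ref{cl-red}.
\end{proof}

Call a planar graph with lists of sizes one and five \emph{critical} if it is not
$L$-colorable but all its proper induced subgraphs are. A critical graph is connected
and has at least two precolored vertices. For a set $A$ of vertices, $N(A)$ denotes the
set of vertices outside $A$ with a neighbor in $A$.

\begin{lemma}\label{lemma-size}
Let $G$ be critical, and let $S$ be a set of vertices that induces a connected subgraph
and contains all precolored vertices except at most one. Let $A$ be empty or induce a
connected subgraph, with $A\cup N(A)\subseteq S$. Then
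$$|V(G)\setminus A|\le105\,|S\setminus A|+1800.$$
\end{lemma}

\begin{proof}
Let $U=V(G)\setminus S$, and let $x$ be the precolored vertex in $U$, if there is one.
Start with $S'=S$, and repeat the following while $S'\ne V(G)$. Color $G[S']$ and remove
the colors from the lists of the neighbors. Since $G[S']$ is connected, it lies in one
face of $G-S'$, which we regard as the outer face. Lemma~\ref{lemma-weight} gives an
anchored set $H$ of positive weight in this patch. Hence
$$|H|\le52(e_H-3|H|)+1800\,|H\cap\{x\}|,$$
where $e_H$ counts the edges with one end in $H$ and the other in $H\cup S'$. Add $H$
to $S'$; as $H$ is anchored, $G[S']$ stays connected.

Summing these inequalities, we get $|U|\le52(e-3|U|)+1800$, where $e$ counts the edges
with an end in $U$. Now contract $A$ to a vertex. This does not affect these edges, and
turns $G[S]$ into a connected graph with $n\le|S\setminus A|+1$ vertices. Planarity gives
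$e+(n-1)\le3(|U|+n)-3$. Thus $e-3|U|\le2|S\setminus A|$, and the lemma follows.
\end{proof}

\section{Many precolored vertices}\label{sec-many}

Let $r=3499$. Let $B(y,j)$ be the set of vertices at distance at most $j$ from $y$, and
let $b_j(y)=|B(y,j)|$.

\begin{lemma}\label{lemma-close}
Every critical graph has two precolored vertices at distance at most $2r$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample and $X$ its set of precolored vertices. Call a vertex $y$
\emph{remote} if its distance from $X\setminus\{y\}$ exceeds $2r$; all vertices of $X$
are remote. A \emph{neck} is a pair $(y,j)$ such that $y$ is remote, $1\le j\le r$, and
$$b_j(y)>105\,\bigl(b_j(y)-b_{j-1}(y)\bigr)+1800.$$

\begin{claim}\label{cl-grow}
If $y$ is remote and $b_r(y)\le8\cdot10^6$, then $(y,j)$ is a neck for some $j$.
\end{claim}

Indeed, otherwise $b_j(y)-1800\ge\frac{105}{104}(b_{j-1}(y)-1800)$ for $1\le j\le r$.
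Since $G$ is connected and $X\setminus\{y\}\ne\emptyset$, we have $b_{1800}(y)\ge1801$.
Hence $b_r(y)\ge(105/104)^{1699}>\exp(16)>8\cdot10^6$.

If there is a neck, choose a neck $(y,j)$ and the vertex set $A$ of a component of
$G-B(y,j)$ so that $|A|$ is maximum. All vertices of $N(A)$ are at distance exactly $j$
from $y$, and thus
\begin{equation}\label{eq-neck}
105\,|N(A)|+1800<b_j(y).
\end{equation}
If there is no neck, let $y\in X$, $j=0$ and $A=\emptyset$. In both cases, $G-A$ is
connected and $105|N(A)|\le b_j(y)$.

Extend $\{y\}\cup(X\setminus A)$ to a maximal set $Y\subseteq V(G)\setminus A$ whose
vertices are pairwise at distance more than $2r$ in $G$. Let $m=|Y|-1$. If $m=0$, then
$X\setminus\{y\}\subseteq A$, so $A\neq\emptyset$, and Lemma~\ref{lemma-size} with
$S=A\cup N(A)$ contradicts (\ref{eq-neck}). Hence $m\ge1$.

Every vertex of the connected graph $G-A$ is within distance $2r$ of $Y$ in $G$.
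Therefore, $Y$ lies in a connected union of $m$ paths of length at most $4r+1$. Let $S$
consist of the vertices of these paths and, if $A\ne\emptyset$, of $A\cup N(A)$ and a
shortest path from $y$ to $N(A)$. Then $|S\setminus A|\le|N(A)|+6rm$, and
Lemma~\ref{lemma-size} gives
$$|V(G)\setminus A|-b_j(y)\le630rm+1800<3\cdot10^6\,m.$$
The $m$ balls $B(y',r)$ with $y'\in Y\setminus\{y\}$ are disjoint from each other and
from $B(y,j)$, and hence also from $A$. So one of them, say $B(y',r)$, has fewer than
$3\cdot10^6$ vertices.

The vertex $y'$ is remote. Indeed, $X\setminus A\subseteq Y$, and a path from $y'$ to
$X\cap A$ meets $B(y,j)$, which is at distance more than $r$ from both its ends.
By Claim~\ref{cl-grow}, there is a neck $(y',j')$, and so $(y,j)$ and $A$ were chosen by
the first rule. But $A\cup B(y,j)$ induces a connected subgraph disjoint from $B(y',j')$,
contrary to the maximality of $|A|$.
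\end{proof}

\section{Coloring a shortest path}\label{sec-path}

We turn to Lemma~\ref{lemma-one}, starting with graphs that have essentially no
separating triangles. Throughout this section, $G$ is a plane graph bounded by an induced
cycle $C$, and all its other faces are triangles. An interior vertex $x$ has the list
$\{c\}$, the other interior vertices have lists of size five, and the vertices of $C$
have lists of size at least three. We assume that
\begin{itemize}
\item[(T)] every triangle other than $C$ bounds a face or encloses only the vertex $x$.
\end{itemize}
An interior vertex other than $x$ of degree at most four can be recolored from its list
whatever the colors of its neighbors are. So in proving that $G$ is colorable, we may
also assume that
\begin{itemize}
\item[(D)] the list of each such vertex is disjoint from all other lists.
\end{itemize}

The \emph{level} of a vertex is its distance from $x$, and $k$ denotes the smallest level
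on $C$. By (T), a triangle other than $C$ bounds a face unless all its vertices have level
one. For $k\ge2$, an \emph{entry} is an edge $zp$ such that $z\in V(C)$, $p$ has level
$k-1$, and the third vertex of at least one face at $zp$ does not have level $k-1$.
Every vertex $z\in V(C)$ of level $k$ is in an entry: take the first neighbor of level
$k-1$ in the rotation at $z$, starting from the outer face.

Given a partial coloring, we say that an uncolored vertex \emph{loses} those colors of
its list that appear on its neighbors.

\begin{lemma}\label{lemma-path}
Let $\vf$ be an $L$-coloring of an entry $zp$, with $\vf(p)\ne c$ if $k=2$. Then $\vf$
extends to a connected induced subgraph $Z$ that contains $x$, such that
\begin{itemize}
\item the vertices of $Z$ other than $z$ and $p$ have level at most $k-2$, and
\item each interior vertex outside $Z$ loses at most two colors, apart from at most one
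\emph{exceptional} vertex, which loses three and has level at most $k-1$.
\end{itemize}
If $k\ge12$, this can be done with no exceptional vertex.
\end{lemma}

\begin{proof}
Let $p_0=z$ and $p_1=p$. By reflection, assume that the third vertex of the face to the
left of $p_0p_1$ does not have level $k-1$. For $1\le i<k$, let $p_{i+1}$ be the leftmost
neighbor of $p_i$ of level $k-i-1$, that is, the first one clockwise after $p_{i-1}$.
Then $P=p_0\ldots p_k$ is a shortest path from $z$ to $x$.

A vertex outside $P$ has at most three neighbors in $P$, and if it has three, they are
consecutive. Call $i\in\{1,\ldots,k-1\}$ a \emph{bend} if $p_{i-1},p_i,p_{i+1}$ have a
common neighbor $w_i$. Then $w_i$ has level $k-i$ and forms a face with each of
$p_{i-1}p_i$ and $p_ip_{i+1}$. By the choice of $p_i$, these faces are to the right of
$P$, so $w_i$ is unique. No two bends are consecutive, as $w_i$ and $w_{i+1}$ have
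different levels and would both complete the face to the right of $p_ip_{i+1}$.

Suppose that $i\le k-2$ is a bend and $p_{i-1},p_i$ are colored. We can color $p_{i+1}$
so that $w_i$ loses at most two colors: if both $\vf(p_{i-1})$ and $\vf(p_i)$ are in
$L(w_i)$, avoid the four colors of $L(w_i)\setminus\{\vf(p_{i-1})\}$, and otherwise just
avoid $\vf(p_i)$. Color $p_2,\ldots,p_{k-2}$ in turn, following this rule at the bends,
and complete the coloring of $P$ arbitrarily. Only $w_{k-2}$ or $w_{k-1}$ can lose three
colors, and at most one of them exists. This proves the first assertion with $Z=P$.

Let now $k\ge12$, and start again from $p_0p_1$. If $1$ is a bend, color $p_2$ by the
rule above and let $q=2$; otherwise let $q=1$. For the following definition, pad $L(x)$
to five colors. For each bend $i>q$, let $\pi_i$ be the composition of bijections
$L(p_{i-1})\to L(w_i)\to L(p_{i+1})$, each of which fixes the colors common to its two
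lists. If $\vf(p_{i+1})=\pi_i(\vf(p_{i-1}))$, then $w_i$ loses at most one color to
$p_{i-1}$ and $p_{i+1}$ together. These equations split the vertices $p_j$, where
$j\ge q$ is not a bend, into groups. In each group, the color of any one vertex can be
chosen freely and determines the others. Consecutive groups are joined by one edge of $P$.

If there are at least three groups, color the first and the last one as dictated by $p_q$
and $x$. Color the other groups one by one; at most two of the five options are excluded
each time. Then color the vertices $p_i$ at the bends $i>q$, and let $Z=P$.

Otherwise, since $k-q\ge10$, there are at least five bends greater than $q$, and three of
them have the form $i-2,i,i+2$. Drop the equation at $i$. The first and the last group
are now distinct and nonadjacent, so we can color $P$ as before. Color $w_i$ too, and let
$Z$ be induced by $V(P)\cup\{w_i\}$. It remains to consider a vertex $v$ outside $Z$
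adjacent to $w_i$ and to two vertices of $P$. It is not adjacent to $p_i$, since both
faces at $p_iw_i$ are in $Z$. By comparing levels, its neighbors in $P$ are
$\{p_{i-1},p_{i+1}\}$, $\{p_{i-2},p_{i-1}\}$ or $\{p_{i+1},p_{i+2}\}$. In the first case,
$w_i$ has degree four, and $v$ loses at most two colors by (D). In the second case, $v$
completes the face to the right of $p_{i-2}p_{i-1}$, so $v=w_{i-2}$. This is impossible,
as the levels of $w_{i-2}$ and $w_i$ differ by two. The third case is symmetric.
\end{proof}

We now attach this path to the outer cycle. Part (b) below is what we need for separating
triangles.

\begin{lemma}\label{lemma-base}
The graph $G$ is $L$-colorable if
\begin{itemize}
\item[(a)] $k\ge12$, or
\item[(b)] at most three vertices of $C$, and not all of them, have lists of size three.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $G$ is not $L$-colorable. We can assume that the lists on $C$ have size three
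or four; call the vertices with lists of size three \emph{weak}. If $x$ is adjacent to all
of $C$, then $G$ is a wheel and (b) holds, and we can color $C$ greedily, ending with a
vertex that is not weak. So assume otherwise.

Let $Q$ be the set of vertices of level $k-1$ with a neighbor in $C$; for $k=1$, this is
$\{x\}$. Call $p\in Q$ \emph{single} if it has only one neighbor $z$ in $C$, and in this
case let $a,a'$ be the neighbors of $z$ in $C$. Otherwise, the edges from $p$ to $C$ cut
the disk into sectors. Choose a sector whose closure contains $x$ and that is not bounded
by a triangle; for $k\ge2$ it is unique, and it exists by (T). Let $pza\ldots a'z'$ be its
boundary, where possibly $a=a'$. We call $z$ and $z'$ the \emph{ends} of $p$. The part of
$G$ on the other side of the path $zpz'$, including this path, is the \emph{pocket} of $p$.
The vertices of the pocket other than $p$ have level at least $k$. Hence, if $k\ge2$,
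then $zp$ and $z'p$ are entries.

Let $k=1$ or let $zp$ be an entry. An \emph{attempt at $z$} is the following procedure.
Choose an $L$-coloring $\vf$ of $zp$, with $\vf(p)\ne c$ if $k=2$. Extend it to the graph
$Z$ of Lemma~\ref{lemma-path}; for $k=1$, let $Z=zp$, so that there is no exceptional
vertex. Delete $Z$ and remove the lost colors from the lists. If $p$ is not single, also
delete the pocket except for $z'$, and keep in the list of $z'$ only the colors that
occur on $z'$ in an extension of $\vf$ from $zp$ to the pocket. By
Theorem~\ref{thm-thom}, $z'$ is deprived of at most one color other than $\vf(p)$, since
two such colors together with $\vf(p)$ would form a list of size three.

Apart from $z'$, the only remaining vertices of $C$ that can lose a color are $a$ and,
if $p$ is single, $a'$; they can lose only $\vf(z)$. An exceptional vertex has shortage
one. Every coloring of the remaining graph extends to $G$, and its interior vertices have
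lists of size five. By Observation~\ref{obs-short}, \emph{every attempt leaves a total
shortage of at least three}.

For (a), take a vertex $p\in Q$ that is in an entry, and if $p$ is not single, choose
$\vf(p)\notin L(z')$. With no exceptional vertex, the shortage is at most two, a
contradiction. So assume (b). Call a vertex of $C$ \emph{central} if it is weak and so are
both its neighbors in $C$. By (b), at most one vertex is central.

\begin{claim}\label{cl-single}
If $p$ is single, then $k\ge2$. If moreover $zp$ is an entry, then $z$ is central.
\end{claim}

Indeed, an attempt must produce an exceptional vertex and a shortage at both $a$ and $a'$.
So $k\ge2$, and $a,a'$ are weak. If $z$ were not weak, we could choose $\vf(z)\notin L(a)$.

\begin{claim}\label{cl-ends}
If $p$ is not single, then $k=2$, both $a$ and $a'$ are weak, and exactly one end of $p$
is weak. Each end has a common neighbor of degree at least five with $p$ and $x$.
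\end{claim}

\begin{proof}
Make an attempt at $z$. If $k\ge3$, or if $k=2$ and $z'$ is weak, choose
$\vf(p)\notin L(z')$. Then $z'$ and the exceptional vertex together have shortage at most
two, and at most one if $k\ne2$ and $z'$ is not weak. Hence $a$ is weak, and by symmetry
so is $a'$.

Suppose that both ends are weak. By (b), we have $a=a'$, and the subpath of $C$ in the
pocket has inner vertices, none of them weak. Every $L$-coloring of $zpz'$ then extends
to the pocket, by deleting $z'$, removing its color from the lists of its neighbors, and
applying Theorem~\ref{thm-thom}. So $z'$ and the exceptional vertex have shortage at most
one together, a contradiction.

By symmetry, assume that $z'$ is not weak. It follows that $k=2$. The vertex $z$ is weak,
as otherwise we could choose $\vf(z)\notin L(a)$. In our attempt at either end, the other
end has shortage at most one, so there is an exceptional vertex. It is adjacent to all
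three vertices of $Z$, and has degree at least five by (D).
\end{proof}

\begin{claim}\label{cl-all}
Every vertex of $Q$ is single.
\end{claim}

\begin{proof}
Suppose that $p$ is not, and let $z$ be its weak end. Let $u$ and $u'$ be the common
neighbors given by Claim~\ref{cl-ends} for $z$ and $z'$, respectively. Both belong to $Q$.
The edge $zu$ is an entry, since otherwise the third vertices of both faces at $zu$ are
adjacent to $x$, and $u$ has degree four by (T). Likewise, $z'u'$ is an entry.

If $u$ is single, then $z$ is central by Claim~\ref{cl-single}. If not, then the face
$zpu$ lies in the chosen sectors of both $p$ and $u$. So $z$ is an end of $u$ too, and the
two sectors leave $z$ along different edges of $C$. By Claim~\ref{cl-ends}, $z$ is central
again. We have shown that the weak end of every vertex of $Q$ that is not single is central.

Since $z'$ is not weak, $u'$ is not single, by Claim~\ref{cl-single}. The weak end of $u'$
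is central, and so it equals $z$. Thus the edge $pu'$ forms triangles with $x$, $z$ and
$z'$. By (T), all three bound faces, which is impossible.
\end{proof}

By Claims~\ref{cl-single} and~\ref{cl-all}, $k\ge2$ and $C$ has only one vertex $z$ of
level $k$, which is central. Let $zp$ be an entry. As $C$ is induced and is not a triangle,
$z$ and $a$ have a unique common neighbor $y$, which is interior. Choose $\vf(a)$ and
$\vf(p)\ne c$ so that $\{\vf(a),\vf(p)\}$ contains at most one color of $L(y)$. This is
clearly possible if $L(a)\not\subseteq L(y)$. Otherwise, choose $\vf(p)$ different from $c$
and from the two colors of $L(y)\setminus L(a)$, and let $\vf(a)=\vf(p)$ if
$\vf(p)\in L(a)$. Give $z$ a color different from $\vf(a)$ and $\vf(p)$.

Make the attempt at $z$, and in addition delete $a$ and remove its color from the lists of
its neighbors. These neighbors have level at least $k$. So they are not exceptional, and
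their only possible neighbors in $Z$ are $z$ and $p$. Only $y$ is adjacent to both $a$ and
$z$, so each interior neighbor of $a$ loses at most two colors. The neighbor of $a$ in
$C-z$ is not weak and loses at most one. Hence only $a'$ and the exceptional vertex can
have a shortage, of one each, and Observation~\ref{obs-short} gives an $L$-coloring of $G$.
\end{proof}

\section{Separating triangles and Albertson's problem}\label{sec-tri}

For a cycle $C$ of a plane graph, $\Int(C)$ is the subgraph drawn in the closed disk
bounded by $C$.

\begin{observation}\label{obs-cell}
Let $x$ be an interior vertex of a plane graph $G$. Suppose that the other interior
vertices have lists of size five and the outer vertices have lists of size at least three.
Then some induced cycle $C$ of outer vertices encloses $x$, and every $L$-coloring of\/
$\Int(C)$ extends to $G$.
\end{observation}

To see this, take a cycle of outer vertices enclosing $x$ with $\Int(C)$ minimal. It is
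induced. The rest of $G$ splits into pieces that meet $\Int(C)$ in at most a vertex or an
edge of $C$, and Theorem~\ref{thm-thom} applies to each piece.

\begin{lemma}\label{lemma-tri}
Let $G$ be a plane triangulation with outer triangle $T$. Let an interior vertex $x$ have
the list $\{c\}$, and let the other interior vertices have lists of size five. Then at most
one $L$-coloring of $G[V(T)\cup\{x\}]$ is \emph{bad}, that is, does not extend to $G$.
If there is a bad coloring, then $x$ is at distance exactly two from $T$, and at least
three neighbors of $x$ have $c$ in their lists.
\end{lemma}

Before the proof, we describe an operation. Let $T'$ be a triangle enclosing $x$ such that
the lemma holds for $\Int(T')$, and let $t\in V(T')$ be an interior vertex of $G$.
To \emph{shrink} $T'$, replace everything inside $T'$ by one vertex $x'$, adjacent to all
of $T'$ and precolored with a new color $c'$. If $\Int(T')$ has a bad coloring $\psi$,
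replace $\psi(t)$ by $c'$ in $L(t)$; in this case, $x$ has no neighbor in $T'$. Otherwise,
replace $c$ by $c'$ wherever it occurs in the list of a neighbor of $x$ in $T'$. In both
cases, every coloring of the new graph yields an $L$-coloring of $G$ that agrees with it
on and outside $T'$.

\begin{proof}[Proof of Lemma~\ref{lemma-tri}]
We use induction on the number of vertices. By Theorem~\ref{thm-thom}, we can delete the
vertices inside any triangle that does not enclose $x$. Suppose that a triangle $T'\ne T$
encloses $x$ and another vertex, and shrink $T'$. Each bad coloring for $G$ gives a bad
coloring for the new graph with the same colors on $T$, so there is at most one. If there
is one, then $x'$ is at distance two from $T$, and all three lists on $T'$ contain $c'$.
Hence the three vertices of $T'$ are adjacent to $x$ and have $c$ in their original lists,
and the lemma follows.

So assume that each triangle other than $T$ bounds a face or encloses only $x$. Let $\vf$
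be a bad coloring. No interior vertex $y\ne x$ is adjacent to all of $T$, since then
$V(G)=V(T)\cup\{x,y\}$ and $y$ could be colored. Delete $T$ and remove its colors from the
lists of the neighbors. All vertices other than $x$ keep at least three colors. By
Theorem~\ref{thm-thom}, $x$ is not an outer vertex of $G-V(T)$, and so it has no neighbor
in $T$. Thus each edge of $T=t_1t_2t_3$ is in only one other triangle. Let $a_i$ be the
third vertex of this triangle for the edge opposite to $t_i$. Only $a_1,a_2,a_3$ can be
left with exactly three colors.

Let $C$ be the cycle given by Observation~\ref{obs-cell} for $G-V(T)$. As $\Int(C)$ is not
colorable, Lemma~\ref{lemma-base}(b) shows that $C=a_1a_2a_3$. This triangle encloses only
$x$, so $\Int(C)$ is a complete graph. Since it is not colorable, $a_1,a_2,a_3$ are left
with the same three colors, one of which is $c$. Consequently, $\vf(t_i)$ is the unique
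color of $L(a_j)\setminus L(a_i)$ for $j\ne i$. This determines $\vf$, and $a_1,a_2,a_3$
are the required neighbors of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-one}]
By Theorem~\ref{thm-thom}, we can assume that $G$ is connected and that some list has size
three or four. Add a vertex $o$ in the outer face, adjacent to all vertices with such
lists. Its distance from $x$ is at least $15$. Extend the graph to a triangulation without
shortening any distance, as follows. In a face with boundary walk $v_1\ldots v_n$, draw a
cycle $u_1\ldots u_n$ and join $u_i$ to $v_i$ and $v_{i+1}$; repeat this $n$ times inside
the new cycle, and join a new vertex to the innermost cycle. Give the new vertices
arbitrary lists of size five, and delete $o$.

The resulting graph is bounded by a cycle at distance at least $14$ from $x$, which
contains all vertices with lists of size three or four. By Observation~\ref{obs-cell}, we
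can assume that this cycle $C$ is induced. By Theorem~\ref{thm-thom}, we can assume that
each triangle not enclosing $x$ bounds a face.

If no triangle encloses $x$, then Lemma~\ref{lemma-base}(a) applies. Otherwise, let $T$ be
such a triangle with $\Int(T)$ maximal. If $x$ is at distance at least three from $T$,
color the part of the graph on and outside $T$ by Theorem~\ref{thm-thom}, and extend the
coloring by Lemma~\ref{lemma-tri}. If not, then all vertices of $T$ are within distance
three of $x$, and so at distance at least $11$ from $C$. Shrink $T$. The new graph
satisfies (T), and its precolored vertex is at distance at least $12$ from $C$. It is
colorable by Lemma~\ref{lemma-base}(a), and hence so is $G$.
\end{proof}

With Lemma~\ref{lemma-one} established, the results of Sections~\ref{sec-crit}
and~\ref{sec-many} are proved.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $G$ is not $L$-colorable, then it has a critical induced subgraph. By
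Lemma~\ref{lemma-close}, two precolored vertices are at distance at most $6998$ in this
subgraph, and therefore in $G$. This contradicts the assumption.
\end{proof}

\end{document}
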